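\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tp}{{\theta\psi}}
\newcommand{\ber}{\int_{\theta,\psi}}

\title{On the general form of multi-field generalised Proca theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theory of $n$ vector fields propagates $3n$ degrees of freedom if it obeys the special Hessian condition, the secondary-constraint enforcing relations, and a completion requirement on a first-order differential operator. We find all theories that meet these conditions. We first show that the derivative part of the operator always vanishes, so that the completion requirement is the non-vanishing of an $n\times n$ determinant. We then solve the other conditions locally, for smooth first-order Lagrangians with any number of fields, in any dimension, and with external fields. Up to a total derivative, the general solution is an arbitrary function of the fields and field strengths plus finitely many terms built on two Levi-Civita symbols. For Lorentz invariant theories the coefficients of these terms are given explicitly at every order in the fields, and all parity-odd interactions reduce to functions of the fields and field strengths. As an application we obtain the generalised SU(2) Proca theory in flat spacetime to all orders.
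\end{abstract}

\section{Introduction}

Massive vector fields mediate the weak interaction and are a common ingredient in models of inflation and dark energy. In an effective description they may have derivative self-interactions. A generic interaction of this kind makes the temporal components propagate, so one would like to list the interactions that preserve the constraint structure of the Proca field. For one field this question led to the generalised Proca theories \cite{Tasinato,Heisenberg,BJH1,ABPR}, whose constraints were analysed in \cite{SV}.

Interactions of several fields with a global rotational symmetry were constructed in \cite{APR,BJH2} by asking that the time-time and time-space blocks of the Hessian vanish. Errasti D\'iez, Gording, M\'endez-Zavaleta and Schmidt-May \cite{EGMS1,EGMS2} found that secondary constraints exist only if further differential relations hold. They wrote the general Lagrangian as a function of the fields and field strengths plus terms with at most four derivatives, with these relations to be imposed on the coefficient tensors. For SU(2) symmetry the relations were solved in \cite{GRG} for terms with up to six spacetime indices.

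Janaun and Vanichchapongjaroen \cite{JV} showed that one term is missing from the relations of \cite{EGMS1,EGMS2}. They gave corrected sufficient conditions for the presence of $3n$ degrees of freedom, and left two questions open. The first concerns their last condition, the completion requirement, which asks that an operator $\cC_0+\cC_1^i\pa_i$ have no zero mode. When $\cC_1^i\neq0$ they expected this to need a separate and difficult analysis for each theory. The second question is to identify all theories that pass their conditions.

The goal of this paper is to answer both questions. We prove that $\cC_1^i$ vanishes in every theory that passes the earlier conditions (Theorem \ref{thm:completion}). Our main result is the general solution of those conditions (Theorem \ref{thm:main}). It uses no ansatz, no internal symmetry and no truncation in the number of fields or derivatives. For Lorentz invariant theories it gives an explicit list of interactions with no differential equation left to solve (Theorem \ref{thm:lorentz}).

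The ingredients of the answer have appeared before. Contractions with two Levi-Civita symbols were the ansatz of \cite{BJH2}, and we write them with anticommuting variables as in \cite{CKRS}. The symmetry condition on our coefficient functions is the vector analogue of the one in the multi-Galileon theories of \cite{PS}, and the extra factors of $A^\alpha_\mu$ correspond to the scalar terms found in \cite{Allys}. Young diagrams with two columns were used to classify $p$-form Galileons in \cite{DGMS}. Our contribution is the proof that a definite combination of these ingredients gives every multi-field generalised Proca theory.

In section \ref{sec:analysis} we put the conditions of \cite{JV} in covariant form and settle the completion requirement. Section \ref{sec:solution} derives the general solution. Section \ref{sec:application} applies it to Lorentz and SU(2) invariant theories, and section \ref{sec:conclusion} discusses its scope. The appendices contain the facts about $GL(d)$ that we use and the passage from polynomial to smooth coefficients.

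\section{Analysis}\label{sec:analysis}

\subsection{Imposing the conditions in every frame}

Spacetime has dimension $d\ge2$. Indices $\mu,\nu,\dots$ run over $0,\dots,d-1$, indices $i,j$ are spatial, and $\alpha,\beta,\dots=1,\dots,n$ label the vector fields. We write
\begin{equation}
X^\alpha_{\mu\nu}=\pa_\mu A^\alpha_\nu,\qquad
S^\alpha_{\mu\nu}=X^\alpha_{\mu\nu}+X^\alpha_{\nu\mu},\qquad
F^\alpha_{\mu\nu}=X^\alpha_{\mu\nu}-X^\alpha_{\nu\mu},
\end{equation}
and denote the total derivative by $D_\mu$. External fields, including the metric, are prescribed and so enter as an explicit dependence on $x$. The Lagrangian density $\cL(x,A,X)$ is smooth, and each of $x$, $A$, $X$ ranges over an open convex set. Any point has a neighbourhood of this kind.

The first two conditions of \cite{JV} are the special Hessian condition
\begin{equation}\label{hess0}
\frac{\pa^2\cL}{\pa\dot A_0^\alpha\pa\dot A_\mu^\beta}=0,\qquad
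\det W\neq0,\qquad
W^{ij}_{\alpha\beta}\equiv\frac{\pa^2\cL}{\pa\dot A_i^\alpha\pa\dot A_j^\beta},
\end{equation}
and the secondary-constraint enforcing relations
\begin{equation}\label{sec0}
\frac{\pa^2\cL}{\pa\dot A_0^\alpha\pa A_0^\beta}
-\frac{\pa^2\cL}{\pa A_0^\alpha\pa\dot A_0^\beta}
+D_i\left(\frac{\pa^2\cL}{\pa\pa_iA_0^\alpha\,\pa\dot A_0^\beta}\right)=0 .
\end{equation}
The last term of \eqref{sec0} is the one absent from \cite{EGMS1,EGMS2}. By \eqref{hess0}, its index $i$ may be allowed to run over all $d$ values.

For constant covectors $k,u,v$ define
\begin{equation}
y_\alpha(v)=v_\mu\frac{\pa}{\pa A^\alpha_\mu},\qquad
P_\alpha(u,v)=u_\mu v_\nu\frac{\pa}{\pa X^\alpha_{\mu\nu}},\qquad
U_\alpha(k)=P_\alpha(k,k)\cL ,
\end{equation}
and let $e^\mu=\rd x^\mu$. In linear coordinates whose time is $k_\mu x^\mu$, the equalities in \eqref{hess0} and \eqref{sec0} become
\begin{gather}
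P_\beta(k,v)U_\alpha(k)=0, \label{H}\\
q_{\alpha\beta}(k)\equiv y_\beta(k)U_\alpha(k)-y_\alpha(k)U_\beta(k)
+D_\mu\big(P_\alpha(e^\mu,k)U_\beta(k)\big)=0. \label{Q}
\end{gather}
As in \cite{JV}, we consider diffeomorphism invariant theories that obey the conditions identically in the external fields, or Lorentz invariant theories in flat spacetime. In both cases \eqref{H} and \eqref{Q} hold for an open set of $k$. Since they are polynomial in $k$, they hold for all $k$.

We call $\cL$ \emph{admissible} if \eqref{H} and \eqref{Q} hold for all $k$ and $v$. This is a linear condition, and no other consequence of covariance is used before section \ref{sec:application}.

\subsection{The completion requirement}

The Euler--Lagrange expressions and their divergences are
\begin{equation}
\cE_\alpha(u)=u_\nu\cE^\nu_\alpha=D_\mu P_\alpha(e^\mu,u)\cL-y_\alpha(u)\cL,
\qquad \Delta_\alpha=D_\nu\cE_\alpha^\nu .
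\end{equation}
Let $Z^{(r)}_\beta(k,v)$ be the derivative along the shift of $\pa_{\mu_1}\cdots\pa_{\mu_r}A^\beta_\nu$ by $k_{\mu_1}\cdots k_{\mu_r}v_\nu$. Thus $Z^{(0)}_\beta=y_\beta(v)$, $Z^{(1)}_\beta=P_\beta(k,v)$ and $[Z^{(r)}_\beta,D_\mu]=k_\mu Z^{(r-1)}_\beta$. This commutator gives
\begin{align}
Z^{(2)}_\beta(k,v)\cE_\alpha(u)&=P_\beta(k,v)P_\alpha(k,u)\cL, \label{E2}\\
P_\beta(k,v)\cE_\alpha(u)&=y_\beta(v)P_\alpha(k,u)\cL-y_\alpha(u)P_\beta(k,v)\cL
+D_\mu\big(P_\alpha(e^\mu,u)P_\beta(k,v)\cL\big). \label{E1}
\end{align}
In particular,
\begin{equation}\label{qE}
q_{\alpha\beta}(k)=P_\beta(k,k)\cE_\alpha(k).
\end{equation}

\begin{proposition}\label{prop:div}
$\cL$ is admissible if and only if the $\Delta_\alpha$ are functions of $x$, $A$, $X$ and $\pa F$ alone. In that case the same is true of the $\cE^\nu_\alpha$.
\end{proposition}

\begin{proof}
A second use of the commutator gives
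\[
Z^{(3)}_\beta(k,v)\Delta_\alpha=P_\beta(k,v)U_\alpha(k),\qquad
Z^{(2)}_\beta(k,k)\Delta_\alpha=q_{\alpha\beta}(k)+D_\nu\big(P_\alpha(k,e^\nu)U_\beta(k)\big).
\]
The shifts in the first formula span all variations of the third derivatives. Those in the second span the totally symmetric variations of $\pa_\mu\pa_\nu A_\rho$, which are exactly the ones that leave $\pa F$ fixed. This proves the equivalence. The last statement is \eqref{E2} with $v=k$.
\end{proof}

Now suppose that $\det W\ne0$. The equations $\cE^0_\alpha=0$ are constraints, and the equations $\cE^i_\alpha=0$ determine $\ddot A^\alpha_i$. Let $\phi_\alpha$ be $D_0\cE^0_\alpha$ with $\ddot A_i$ and its spatial derivatives eliminated in this way. It is shown in section 3 of \cite{JV} that the Poisson bracket of the primary with the secondary constraints is, up to sign, the operator $\cC_{0\alpha\beta}+\cC^i_{1\alpha\beta}\pa_i$, where
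\begin{equation}\label{Cdef}
\cC_{0\alpha\beta}=-\frac{\pa\phi_\alpha}{\pa\dot A_0^\beta},\qquad
\cC^i_{1\alpha\beta}=-\frac{\pa\phi_\alpha}{\pa\pa_i\dot A_0^\beta}.
\end{equation}
The completion requirement is that this operator have no zero mode. The constraint algorithm then stops, and in four dimensions there are $3n$ degrees of freedom \cite{JV}.

\begin{theorem}\label{thm:completion}
If $\cL$ is admissible and $\det W\neq0$, then $\cC^i_{1\alpha\beta}=0$ identically. The completion requirement is therefore the pointwise condition $\det\cC_0\neq0$.
\end{theorem}

\begin{proof}
Since $D_0\cE^0_\alpha=\Delta_\alpha-D_i\cE^i_\alpha$, the function $\phi_\alpha$ is $\Delta_\alpha$ with $\ddot A_i$ eliminated. By Proposition \ref{prop:div} and the Bianchi identity, second derivatives enter $\Delta_\alpha$ and $\cE^i_\alpha$ only through $\pa_iF_{\mu\nu}$ and $\dot F_{0j}=\ddot A_j-\pa_j\dot A_0$. Hence
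\[
\cE^i_\alpha=W^{ij}_{\alpha\beta}\dot F^\beta_{0j}+(\text{a function of }x,A,X,\pa_iF).
\]
Eliminating $\ddot A_j$ therefore replaces the whole of $\dot F_{0j}$ by a function of $x$, $A$, $X$ and $\pa_iF$. So $\phi_\alpha$ depends only on these variables, and none of them contains $\pa_i\dot A_0$.
\end{proof}

For example, add to a Proca Lagrangian with a non-singular mass matrix any admissible terms of cubic and higher order in the fields. At $A=0$ the matrices $W$ and $\cC_0$ take their free values, and $\cC_0$ is the mass matrix. By continuity the theory meets all the conditions when the fields and their derivatives are small.

\subsection{Consistency check}

The closed formula for $\cC_1^i$ in \cite{JV} reads, in our notation,
\begin{equation}
\cC^i_{1\alpha\beta}=-\frac{\pa\cE^0_\alpha}{\pa X^\beta_{i0}}
-\frac{\pa\cE^0_\alpha}{\pa X^\beta_{0i}}
-\frac{\pa\cE^i_\alpha}{\pa X^\beta_{00}} .
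\end{equation}
By \eqref{qE}, the right-hand side is $-\pa q_{\alpha\beta}/\pa k_i$ at $k=e^0$. Thus $\cC_1^i$ measures the change of the relations \eqref{sec0} when the time slices are tilted. It vanishes because the relations hold in every frame, in agreement with Theorem \ref{thm:completion}.

\section{General solution of the conditions}\label{sec:solution}

\subsection{Building blocks}\label{sec:blocks}

Introduce $2d$ anticommuting variables $\theta^\mu,\psi^\mu$. A subscript $\theta$ or $\psi$ denotes contraction, as in $A^\alpha_\theta=A^\alpha_\mu\theta^\mu$ and $S^\alpha_\tp=S^\alpha_{\mu\nu}\theta^\mu\psi^\nu$. Note that $S_{\theta\theta}=S_{\psi\psi}=0$. The Berezin integral $\ber$ extracts the coefficient of $\theta^0\psi^0\cdots\theta^{d-1}\psi^{d-1}$, so it contracts with two Levi-Civita symbols.

For $1\le m\le d$, we call a totally symmetric family of functions $G_{\alpha_1\cdots\alpha_m}(x,A)$ \emph{compatible} if
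\begin{equation}\label{compat}
\frac{\pa G_{\alpha_1\alpha_2\cdots\alpha_m}}{\pa A^\beta_\mu}
=\frac{\pa G_{\beta\alpha_2\cdots\alpha_m}}{\pa A^{\alpha_1}_\mu}.
\end{equation}
Examples are
\begin{equation}\label{rankone}
G_{\alpha_1\cdots\alpha_m}=c_{\alpha_1}\cdots c_{\alpha_m}\,g(x,c\cdot A),
\qquad c\cdot A_\mu\equiv c_\alpha A^\alpha_\mu ,
\end{equation}
with $c\in\mathbb R^n$ and $g$ arbitrary. Every compatible family that is polynomial in $A$ is a finite sum of these. Indeed, \eqref{compat} makes its Taylor coefficients totally symmetric in the internal indices, and symmetric tensors have a basis of powers $c\otimes\cdots\otimes c$.

An \emph{elementary term} is an expression
\begin{equation}\label{elem}
\ber G_{\alpha_1\cdots\alpha_m}(x,A)\,S^{\alpha_1}_\tp\cdots S^{\alpha_m}_\tp\;Y ,
\end{equation}
where $G$ is compatible and $Y$ is a monomial in
\begin{equation}\label{gens}
\theta^\mu,\quad\psi^\mu,\quad A^\beta_\theta,\quad A^\beta_\psi,\quad
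F^\beta_{\theta\theta},\quad F^\beta_\tp,\quad F^\beta_{\psi\psi}.
\end{equation}
The internal indices in $Y$ are unrestricted. Only finitely many monomials are non-zero.

\begin{theorem}\label{thm:main}
A smooth Lagrangian $\cL(x,A,X)$ is admissible if and only if
\begin{equation}\label{general}
\cL=\cL_2(x,A,F)+\sum_{m=1}^d\sum_Y\ber G^Y_{\alpha_1\cdots\alpha_m}(x,A)\,
S^{\alpha_1}_\tp\cdots S^{\alpha_m}_\tp\,Y+D_\mu J^\mu ,
\end{equation}
where $\cL_2$ is arbitrary, each $G^Y$ is smooth and compatible, and $D_\mu J^\mu$ contains no second derivatives. If $\cL$ is a polynomial independent of $x$, then $\cL_2$, $G^Y$ and $J^\mu$ can be chosen with the same property.
\end{theorem}

Let us first check that \eqref{general} is admissible. The term $\cL_2$ has $U_\alpha=0$. The total derivative has $\cE=0$, so Proposition \ref{prop:div} applies. For an elementary term,
\begin{equation}\label{Uelem}
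U_\alpha(k)=2m\ber k_\theta k_\psi\,G_{\alpha\alpha_2\cdots\alpha_m}
S^{\alpha_2}_\tp\cdots S^{\alpha_m}_\tp\,Y .
\end{equation}
The operators $P_\beta(k,v)$ and $P_\beta(v,k)$ produce a further factor $k_\theta$ or $k_\psi$, and $k_\theta^2=k_\psi^2=0$. So \eqref{H} holds, and in addition
\begin{equation}\label{Bcond}
P_\beta(v,k)U_\alpha(k)=0 .
\end{equation}
Under \eqref{Bcond}, the relations \eqref{Q} reduce to
\begin{equation}\label{Qred}
y_\beta(k)U_\alpha(k)=y_\alpha(k)U_\beta(k).
\end{equation}
When $y_\beta(k)$ acts on $Y$ in \eqref{Uelem}, it again produces $k_\theta$ or $k_\psi$. Only its action on $G$ survives, and \eqref{Qred} follows from \eqref{compat}.

The rest of this section proves the converse. We write $\cL\simeq\cL'$ when two first-order Lagrangians differ by a function of $(x,A,F)$ and a total derivative. The conditions do not involve a metric, so they are invariant under $GL(d)$. We use this through facts (R1)--(R3) of Appendix \ref{app:gl}, where the generators $E_{ab}$ and the weights $\lambda_a$ are defined.

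\subsection{Solving the special Hessian condition}

Equation \eqref{H} involves only the dependence on $X$. We need three $GL(d)$ invariant spaces of polynomials in $X$.
\begin{itemize}
\item $\sF$ consists of the polynomials in $F$. They are characterised by $U_\alpha(k)=0$.
\item $\sN$ consists of the polynomials annihilated by all $P_\alpha(k,u)P_\beta(k,v)$. Equivalently, their coefficient tensors are totally antisymmetric in the derivative indices, that is, the first indices of the factors $X_{\mu\nu}$. These are the usual null Lagrangians \cite{Olver}.
\item $\sT$ is spanned by the Berezin integrals of monomials in $\theta^\mu$, $\psi^\mu$, $S^\alpha_\tp$, $F^\alpha_{\theta\theta}$, $F^\alpha_\tp$ and $F^\alpha_{\psi\psi}$.
\end{itemize}
Elements of $\sN$ and $\sT$ have degree at most $d$. All three spaces obey \eqref{H}, and $\sF$ and $\sT$ obey \eqref{Bcond} as well.

\begin{lemma}\label{lem:hess}
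Every polynomial solution of \eqref{H} lies in $\sF+\sN+\sT$. If it also obeys \eqref{Bcond}, it lies in $\sF+\sT$.
\end{lemma}

\begin{proof}
By (R1) we may take $\cL$ to be a highest weight vector, homogeneous of degree $r$. If $\lambda_0\le2$, then $\cL\in\sT$ by (R2). So let $\lambda_0\ge3$. Each monomial of $U_\alpha(e^0)=\pa\cL/\pa X^\alpha_{00}$ then contains the index $0$. By \eqref{H} it has no factor $X_{0\nu}$, so it has a factor $X_{i0}$. If \eqref{Bcond} holds, this is also excluded. In that case $U_\alpha(e^0)=0$, and $\cL\in\sF$ by (R3). This proves the second statement.

For the first statement we begin by showing that $U_\alpha(k)\in\sN$. Put
\[
t(u_1,u_2,u_3)=P_\beta(u_1,u_2)P_\gamma(u_3,v)U_\alpha(k).
\]
By \eqref{H}, $t(u,u,u)=0$. Setting $u=p+sk$ and taking the term linear in $s$ gives $t(k,p,p)+t(p,k,p)+t(p,p,k)=0$. The first and last terms vanish by \eqref{H}, so
\begin{equation}
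P_\beta(p,k)P_\gamma(p,v)U_\alpha(k)=0 .
\end{equation}
At $k=e^0$ this says that the coefficient tensor of $U_\alpha(e^0)$ changes sign when the derivative index of a factor $X_{\mu0}$ is exchanged with that of any other factor. Every monomial has such a factor, and these exchanges generate all permutations of the derivative indices. Hence $U_\alpha(e^0)\in\sN$, and by (R3) $U_\alpha(k)\in\sN$ for all $k$.

Now fix the internal indices and consider the tensor
\[
T(p_1,v_1;\dots;p_r,v_r)=P_{\alpha_1}(p_1,v_1)\cdots P_{\alpha_r}(p_r,v_r)\cL .
\]
By the previous paragraph and \eqref{H}, it has the following property:
\begin{itemize}
\item[$(*)$] for each $a$, the restriction of $T$ to $p_a=v_a=k$ is alternating in the other $p_b$, and vanishes when one of them equals $k$.
\end{itemize}
Any tensor that is alternating in all the $p_b$ also has this property.

Suppose that $T$ obeys $(*)$ and is alternating in each pair $(p_b,v_b)$ with $b<a$. Its restriction $\sigma(k)$ to $p_a=v_a=k$ is then alternating in the whole set $\{p_b\}_{b\ne a}\cup\{v_b\}_{b<a}$. Regard $\sigma$ as a differential form on $k$-space in these arguments, and let $s$ be its degree. It has quadratic coefficients, and $\iota_k\sigma=0$ by $(*)$. Cartan's formula for the Euler vector field gives $(s+2)\sigma=\iota_k\rd\sigma$.

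Let $T'$ be $\rd\sigma/(s+2)$, evaluated at the point $k=v_a$ with $p_a$ as its first argument. It is multilinear, it is alternating in all the $p_b$ and the $v_b$ with $b<a$, and its restriction to $p_a=v_a=k$ is $\sigma$. So $T-T'$ obeys $(*)$ and is alternating in each pair with $b\le a$.

Applying this for $a=1,\dots,r$ writes $T$ as a tensor alternating in every pair plus a tensor alternating in all the $p_b$. Contracting with $X^{\alpha_1}\cdots X^{\alpha_r}$ and summing over the internal indices gives $\cL\in\sF+\sN$.
\end{proof}

Let $\cL$ now be a smooth solution of \eqref{H}. Each homogeneous term of its Taylor series in $X$, about any point, also solves \eqref{H}. By Lemma \ref{lem:hess} the term of degree $d+1$ lies in $\sF$. All $X$-derivatives of $U_\alpha(k)$ of order $d$ therefore vanish, so $U_\alpha(k)$ is a polynomial in $X$ of degree less than $d$. It follows that $\cL$ differs from its Taylor polynomial of order $d$ about a fixed value of $X$ by a function independent of $S$. Applying Lemma \ref{lem:hess} to that polynomial, with a fixed linear choice of decomposition, gives
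\begin{equation}\label{split}
\cL=\cL_2(x,A,F)+\omega+\tau,\qquad \omega\in\sN,\quad\tau\in\sT .
\end{equation}
Here and below, elements of $\sF$, $\sN$ and $\sT$ may have coefficients that are smooth functions of $(x,A)$. In particular, $\omega$ need not be a total derivative.

\subsection{Removing the null part}

The last term of \eqref{Q} comes only from $\omega$. We show next that $\omega$ can be traded for an element of $\sT$.

\begin{lemma}\label{lem:null}
If $\cL$ is admissible, then $\cL\simeq\tau'$ for some admissible $\tau'\in\sT$.
\end{lemma}

\begin{proof}
\emph{Step 1: the field equations of $\omega$.} For $\omega\in\sN$, equation \eqref{E2} shows that $\cE$ is of first order. Moreover $P_\alpha(l,u)P_\beta(k,v)\omega$ is antisymmetric in $k,l$, so \eqref{E1} gives
\begin{equation}\label{helm}
P_\beta(k,v)\cE_\alpha(u)=-P_\alpha(k,u)\cE_\beta(v).
\end{equation}
The expression $P_\gamma(k,w)P_\beta(k,v)\cE_\alpha(u)$ is then symmetric in $(\gamma,w),(\beta,v)$ and antisymmetric in $(\beta,v),(\alpha,u)$, so it vanishes. Thus $\cE\in\sN$. Writing $q[\omega]$ for the expression \eqref{Q} computed from $\omega$, we get $q[\omega]\in\sN$ from \eqref{qE}.

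\emph{Step 2: a projector.} On polynomials in $S$ and $F$, let $\Pi$ be the total antisymmetrisation of all spacetime indices carried by the factors $F$. It commutes with $y_\alpha(k)$, with $P_\alpha(k,k)$ and with $GL(d)$. By (R2) it preserves $\sT$. We need two facts about it.

(i) \emph{If an element of $\sN$ has degree at most $s$ in $S$, then its part of degree $s$ is fixed by $\Pi$.} Indeed, its $S$-derivatives of order $s$ lie in $\sN\cap\sF$. Their coefficient tensors are alternating in the derivative indices and within each factor, and hence in all indices.

(ii) \emph{If $\tau_m\in\sT$ is homogeneous of degree $m$ in $S$, then some element of $\sN\cap\sT$ equals $\Pi\tau_m$ plus terms of lower degree in $S$.} To see this, note that $\Pi$ turns a product of $r$ factors $F_{\theta\theta}$, $F_\tp$, $F_{\psi\psi}$ into a multiple of one coefficient of the polynomial
\[
t\mapsto F^{\beta_1}_{\chi\chi}\cdots F^{\beta_r}_{\chi\chi},\qquad \chi=\theta+t\psi .
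\]
Such a coefficient is a linear combination of finitely many values of the polynomial. For each value of $t$ we use $\chi$ in place of $\theta$ as integration variable. Since $S_\tp=S_{\chi\psi}$, we find that $\Pi\tau_m$ is a sum of integrals of expressions $C(\chi,\psi)\prod S_{\chi\psi}\prod F_{\chi\chi}$. Each is the leading part of the integral of $C(\chi,\psi)\prod(2X_{\chi\psi})\prod(2X_{\chi\chi})$. That integral lies in $\sT$. It also lies in $\sN$, because every derivative index is contracted with $\chi$.

\emph{Step 3: separating $\omega$ from $\tau$.} Let $m\ge1$ be the degree in $S$ of $\tau$ in \eqref{split}, and let $\tau_m$ be its leading part. On $\sT$ the last term of \eqref{Q} is absent, so $q$ commutes with $\Pi$ and lowers the degree in $S$ by one. Admissibility and Step 1 give $q[\tau]=-q[\omega]\in\sN$. By (i), $q[(1-\Pi)\tau_m]=0$. So $(1-\Pi)\tau_m$ is an admissible element of $\sT$, and we set it aside.

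By (ii), we can transfer an element of $\sN\cap\sT$ from $\tau$ to $\omega$ so as to remove $\Pi\tau_m$. This lowers $m$. After finitely many steps $\tau$ is independent of $S$, and we are left with an admissible $\omega\in\sN$.

\emph{Step 4: integrating by parts.} Fix a constant $\bar A$ in the domain. Differentiating $\omega$ along $\bar A+t(A-\bar A)$ and integrating by parts gives the standard homotopy formula \cite{Olver}
\[
\omega\simeq\omega'\equiv-\int_0^1\rd t\;(A-\bar A)^\gamma_\nu\,
\cE^\nu_\gamma\big(x,\bar A+t(A-\bar A),tX\big).
\]
By Step 1, $\omega'\in\sN$. By \eqref{helm} and \eqref{qE},
\[
P_\beta(v,k)P_\alpha(k,k)\cE_\gamma(u)=-P_\gamma(v,u)\,q_{\beta\alpha}(k)=0 .
\]
So $\omega'$ obeys \eqref{Bcond}, and Lemma \ref{lem:hess} places it in $\sF+\sT$.
\end{proof}

\subsection{Solving the secondary-constraint enforcing relations}

It remains to solve \eqref{Qred} for $\tau\in\sT$. In this equation $x$ is a parameter, and the different degrees in $S$ decouple.

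Some solutions come from total derivatives. Let $\sK$ be the space of polynomials $\kappa^\mu(F)$ with $P_\beta(k,v)\,k_\mu\kappa^\mu=0$, that is, with $D_\mu\kappa^\mu=0$. Their coefficients are alternating in $\mu$ and the derivative indices, so $\sK$ is finite dimensional. For any function $f(x,A)$ and any $\kappa\in\sK$,
\begin{equation}\label{exact}
\frac12\,\frac{\pa f}{\pa A^\alpha_\nu}\,S^\alpha_{\mu\nu}\kappa^\mu
\simeq D_\mu(f\kappa^\mu)\simeq0 .
\end{equation}

\begin{lemma}\label{lem:sec}
Let $\tau\in\sT$ be homogeneous of degree $m\ge1$ in $S$, polynomial in $A$ and independent of $x$. If it obeys \eqref{Qred}, it is a sum of elementary terms and of terms like the left-hand side of \eqref{exact}, with polynomial $G$ and $f$.
\end{lemma}

\begin{proof}
Let $GL(d)$ act on both $A$ and $X$. The hypothesis and the conclusion define invariant spaces, so we may take $\tau\ne0$ to be a highest weight vector. By (R3) the $U_\alpha(e^0)$ are not all zero. By \eqref{H} and \eqref{Bcond}, they contain no $X$ with an index $0$. They are therefore homogeneous of degree $j=\lambda_0-2\ge0$ in the variables $A^\beta_0$.

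\emph{Case 1: $\lambda_1\le2$.} Polarise in $A_0$ and $S$ to write
\[
U_\alpha(e^0)=A_0^{\beta_1}\cdots A_0^{\beta_j}\,
u_{\alpha\beta_1\cdots\beta_j\gamma_2\cdots\gamma_m}(S^{\gamma_2},\dots,S^{\gamma_m}).
\]
Here $u$ is multilinear in $m-1$ spatial symmetric tensors and polynomial in the spatial components of $A$ and $F$. It is symmetric under $\alpha\leftrightarrow\beta_a$ by \eqref{Qred}. It is also symmetric under $\alpha\leftrightarrow\gamma_a$. This is because $P_\alpha(k,k)P_\gamma(l,l)$ acts on the integrand of an element of $\sT$ as $4k_\theta k_\psi l_\theta l_\psi\,\pa^2/\pa S^\alpha_\tp\pa S^\gamma_\tp$, which is symmetric in $\alpha,\gamma$.

So $u$ is totally symmetric in the displayed indices. Expanding in a basis of powers of vectors $c$ gives
\[
U_\alpha(e^0)=\sum_c c_\alpha\,(c\cdot A_0)^j\,u_c(c\cdot S,\dots,c\cdot S).
\]
These operations commute with the group $GL(d-1)$ of the spatial indices. Each non-zero $u_c$ is thus a highest weight vector of that group, with first weight $\lambda_1\le2$. By (R2) in dimension $d-1$, the polynomial $u_c(c\cdot S,\dots,c\cdot S)$ is the integral over $\theta^i,\psi^i$ of $(c\cdot S_\tp)^{m-1}Y_c$, where $Y_c$ is a polynomial in the spatial versions of \eqref{gens}.

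Now let the contractions in $S_\tp$ and $Y_c$ run over all $d$ values, leave the explicit factors $\theta^i,\psi^i$ as they are, and define
\[
\tau'=\frac1{2m}\sum_c\ber(c\cdot A_0)^j\,(c\cdot S_\tp)^m\,Y_c .
\]
This is a sum of elementary terms. It has the same $U_\alpha(e^0)$ as $\tau$, because the factor $\theta^0\psi^0$ in \eqref{Uelem} restricts all contractions to spatial values. It is also annihilated by the $E_{0i}$. Indeed, their flow fixes $A_0$ and acts on the contractions as the shift $\theta^0\to\theta^0+t_i\theta^i$, $\psi^0\to\psi^0+t_i\psi^i$, which does not change the integral. By (R3), $\tau-\tau'$ is independent of $S$, and so $\tau=\tau'$.

\emph{Case 2: $\lambda_1\ge3$.} The following argument is an elementary version of a case of Bott's theorem \cite{Bott}. Let $GL(d)$ act on $k$ too, and define for $k_0\ne0$
\[
J(k)=\frac{A_0^\beta\,U_\beta(k)}{(j+1)\,k_0}.
\]
This function is homogeneous of degree one in $k$, has weight $\lambda$, and is annihilated by all $E_{ab}$ with $a<b$. It obeys
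\begin{equation}\label{Jprops}
P_\beta(k,v)J=P_\beta(v,k)J=0,\qquad y_\alpha(k)J=U_\alpha(k).
\end{equation}
The last equation holds at $k=e^0$ by \eqref{Qred} and Euler's theorem, and then everywhere by (R3).

We claim that $J$ has no pole. Put $N=\lambda_0-\lambda_1+1$ and $J'=E_{10}^NJ$. The $\mathfrak{sl}_2$ commutation relations give $E_{01}J'=0$, and $E_{a,a+1}$ commutes with $E_{10}$ for $a\ge1$. Hence all $E_{ab}$ with $a<b$ annihilate $J'$. Since $E_{10}^N\tau=0$, equation \eqref{Jprops} shows that $J'$ is also annihilated by $P_\beta(k,v)$, $P_\beta(v,k)$ and $y_\alpha(k)$.

At $k=k_0e^0$, therefore, $J'$ is $k_0$ times a polynomial in which the index $0$ does not occur. Such an expression has $E_{00}$-weight $1$, whereas $J'$ has $E_{00}$-weight $\lambda_0-N=\lambda_1-1\ge2$. So $J'$ vanishes at $k=e^0$, and by (R3) it vanishes identically. Write $J=\rho/k_0+(\text{polynomial})$ with $\rho$ independent of $k_0$. The most singular term of $J'$ is $(-1)^NN!\,k_1^N\rho/k_0^{N+1}$. Hence $\rho=0$, which proves the claim.

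Thus $J=k_\mu J^\mu$ with $J^\mu$ polynomial. Polarising the first equation of \eqref{Jprops} gives $P_\beta(k,v)J(l)=-P_\beta(l,v)J(k)$. For $v=k$ the right-hand side vanishes, so $J^\mu$ is independent of $S$. It is therefore a sum of products $f(A)\kappa^\mu$ with $\kappa\in\sK$. By \eqref{Jprops}, $\tau$ has the same $U_\alpha(k)$ as $\frac12S^\alpha_{\mu\nu}\,\pa J^\mu/\pa A^\alpha_\nu$. Both vanish at $S=0$, so they are equal.
\end{proof}

Appendix \ref{app:smooth} shows that Lemma \ref{lem:sec} remains true when $\tau$, $G$ and $f$ are smooth in $(x,A)$. Together with Lemma \ref{lem:null} and \eqref{exact}, this gives \eqref{general}. If $\cL$ is a polynomial independent of $x$, every step of this section preserves that property and Appendix \ref{app:smooth} is not needed. This completes the proof of Theorem \ref{thm:main}.

\section{Application of the general solution}\label{sec:application}

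\subsection{Lorentz invariant theories}

Consider flat spacetime without external fields. Define a linear map $\langle\cdot\rangle$ by
\begin{equation}
\langle\theta^{\mu_1}\psi^{\nu_1}\cdots\theta^{\mu_p}\psi^{\nu_p}\rangle=\det(\eta^{\mu_a\nu_b}),
\end{equation}
and let it vanish on monomials with unequal numbers of $\theta$ and $\psi$. This is contraction with the generalised Kronecker delta. On monomials of degree $2p$ it is a non-zero multiple of $\ber(\theta\cdot\psi)^{d-p}(\,\cdot\,)$.

\begin{theorem}\label{thm:lorentz}
Let $\cL(A,X)$ be a polynomial invariant under proper orthochronous Lorentz transformations. It is admissible if and only if, up to a total derivative, it is an invariant $\cL_2(A,F)$ plus a sum of terms
\begin{equation}\label{lorentz}
t_{\alpha_1\cdots\alpha_m\beta_1\cdots\beta_{2j}}\,
(A^{\beta_1}\!\cdot A^{\beta_2})\cdots(A^{\beta_{2j-1}}\!\cdot A^{\beta_{2j}})\,
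\big\langle S^{\alpha_1}_\tp\cdots S^{\alpha_m}_\tp\,Y\big\rangle .
\end{equation}
Here $m\ge1$, $j\ge0$, the constant tensor $t$ is totally symmetric, and $Y$ is a monomial in $A^\gamma_\theta$, $A^\gamma_\psi$, $F^\gamma_{\theta\theta}$, $F^\gamma_\tp$ and $F^\gamma_{\psi\psi}$. In particular, if $\cL$ is admissible and parity-odd, it is a function of $A$ and $F$ up to a total derivative.
\end{theorem}

\begin{proof}
The terms \eqref{lorentz} are sums of elementary terms, so they are admissible. Conversely, by Theorem \ref{thm:main} and \eqref{rankone}, an admissible $\cL$ is a sum of $\cL_2$, a total derivative, and terms
\[
\ber g(B,\theta,\psi)\,(c\cdot S_\tp)^m\,Y,\qquad B_\mu=c\cdot A_\mu ,
\]
where $g$ is a polynomial that absorbs all explicit factors of $\theta$ and $\psi$. Keep the finitely many $c$, $m$ and $Y$ fixed. Then $\cL$ depends linearly and equivariantly on $\cL_2$, $J^\mu$ and the $g$. Tensor representations of the Lorentz group are completely reducible, so these data can be taken invariant.

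By the first fundamental theorem of invariant theory \cite{Weyl}, $g$ is then a sum of monomials in $B^2$, $B_\theta$, $B_\psi$ and $\theta\cdot\psi$, each possibly multiplied by one Levi-Civita tensor contracted with $\theta$, $\psi$ and at most one $B$. We absorb $B_\theta$ and $B_\psi$ in $Y$. The monomials without a Levi-Civita tensor give \eqref{lorentz}.

In the others we substitute $\chi=\theta+t\psi$, as in fact (ii) of Lemma \ref{lem:null}, and rename $\chi$ as $\theta$. This reduces the Levi-Civita factor to $\epsilon(\theta,\dots,\theta)$ or $\epsilon(B,\theta,\dots,\theta)$ and preserves the form of the remaining factors. The first possibility already contains $d$ factors of $\theta$, so its product with $S_\tp$ is zero. The second leaves room for one more $\theta$. Hence $m=1$, and all other factors are free of $\theta$. As a $d$-form, the term is proportional to
\[
(B^2)^jB^\mu(c\cdot S_{\mu\nu})\,\rd x^\nu\wedge\Upsilon ,
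\]
where $\Upsilon$ is a wedge product of the forms $A^\gamma$ and $F^\gamma$. Now $B^\mu(c\cdot S_{\mu\nu})=\pa_\nu B^2+B^\mu(c\cdot F_{\mu\nu})$. Integrating by parts, the term is $\simeq-(B^2)^{j+1}\rd\Upsilon/(j+1)$, which is a function of $A$ and $F$.

The last statement follows because \eqref{lorentz} is parity-even.
\end{proof}

If $Y$ has $r$ factors of $F$ and $2a$ factors of $A$, then \eqref{lorentz} vanishes unless $m+r+a\le d$. There are thus finitely many tensor structures, and only $j$ is unbounded. The conditions are homogeneous in the number of fields, so the theorem also applies to each order of the expansion of a smooth Lagrangian about $A=0$.

The terms \eqref{lorentz} stay admissible when minimally coupled to an external metric. It suffices to check this when $t$ is a power of $c$. The Christoffel symbols in $c\cdot S$ then multiply $c\cdot A$, so the coefficients keep the form \eqref{rankone}.

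\subsection{Examples}

\subsubsection{The SU(2) theory to all orders}

Let $d=4$ and let $A^\alpha$ be a triplet of a global SU(2). Collect the internal indices of $Y$ into a multi-index $\Gamma$. Averaging over the group makes the coefficients $t_{\alpha_1\cdots\beta_{2j}|\Gamma}$ in \eqref{lorentz} invariant.

Every symmetric tensor is a moment $\int_{S^2}\rd c\;w(c)\,c\otimes\cdots\otimes c$ of a polynomial $w$ on the unit sphere. For invariant coefficients, $w_\Gamma(c)$ can be taken covariant, and it is then built from $c_\alpha$, $\delta_{\alpha\beta}$ and $\epsilon_{\alpha\beta\gamma}$. Apart from $\cL_2$ and a total derivative, the general polynomial theory is therefore a sum of terms
\begin{equation}\label{su2}
\int_{S^2}\rd c\;g(B^2)\,w_\Gamma(c)\,\big\langle(c\cdot S_\tp)^m\,Y^\Gamma\big\rangle,
\qquad B_\mu=c\cdot A_\mu .
\end{equation}
Since $c\cdot c=1$, there are finitely many independent choices of $m$, $Y$ and $w$. Each comes with one free polynomial $g$ of a single variable. Any smooth $g$ is also admissible. For instance, the four-derivative structure $\tilde F\tilde FSS$ of \cite{BJH2} has the admissible extension
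\[
\int_{S^2}\rd c\;\big[g_1(B^2)\,\delta_{\alpha\beta}+g_2(B^2)\,c_\alpha c_\beta\big]\,
\tilde F^{\alpha\mu\nu}\tilde F^{\beta\rho\sigma}(c\cdot S_{\mu\rho})(c\cdot S_{\nu\sigma}).
\]

\subsubsection{Four fields and two derivatives}

The two examples reinterpreted in \cite{JV} belong to this order. The SU(2) invariant terms \eqref{lorentz} with $m=2$ are
\begin{gather}
\cL_{\rm I}=\big(A^\gamma\!\cdot A^\gamma\,\delta_{\alpha\beta}+2A^\alpha\!\cdot A^\beta\big)
\langle S^\alpha_\tp S^\beta_\tp\rangle,\\
T_1=\langle S^\alpha_\tp S^\alpha_\tp A^\beta_\theta A^\beta_\psi\rangle,\qquad
T_2=\langle S^\alpha_\tp S^\beta_\tp A^\alpha_\theta A^\beta_\psi\rangle .
\end{gather}
For $m=1$ we have $\langle S_\tp F_\tp\rangle=0$, so $Y$ contains one $F$ and two $A$. The bracket and $S_\tp$ are invariant under $SL(2)$ transformations of the pair $(\theta,\psi)$. The factors $F$ form a triplet, and a product of two doublets $A$ contains one triplet. All such $Y$ therefore reduce to $F^\beta_{\theta\theta}A^\gamma_\psi A^\delta_\psi$. This is antisymmetric in $\gamma,\delta$, which leaves one invariant,
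\begin{equation}
\cL_{\rm II}=\langle S^\alpha_\tp F^\beta_{\theta\theta}A^\alpha_\psi A^\beta_\psi\rangle .
\end{equation}

With $\rd_\theta=\theta^\mu D_\mu$ we have $\rd_\theta A_\psi=X_\tp$ and $\rd_\theta X_\tp=0$. This gives the total derivatives
\begin{align*}
\langle\rd_\theta(A^\alpha_\psi A^\beta_\psi A^\alpha_\theta X^\beta_\tp)\rangle
&=\langle X^\beta_\tp X^\beta_\tp A^\alpha_\theta A^\alpha_\psi
-X^\alpha_\tp X^\beta_\tp A^\alpha_\theta A^\beta_\psi
+X^\beta_\tp X^\alpha_{\theta\theta}A^\alpha_\psi A^\beta_\psi\rangle,\\
\langle\rd_\theta(B^2B_\psi\,c\cdot X_\tp)\rangle
&=2B^2\langle(c\cdot X_\tp)^2\rangle-\langle(c\cdot X_\tp)^2B_\theta B_\psi\rangle .
\end{align*}
Insert $2X=S+F$ and average the second line over $c$. The terms linear in $S$ are multiples of $\cL_{\rm II}$. The terms quadratic in $S$ are proportional to $T_1-T_2$ and to $2\cL_{\rm I}-T_1-2T_2$, so $T_1$ and $T_2$ can be eliminated. Every admissible SU(2) invariant interaction at this order therefore obeys
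\begin{equation}\label{two}
\cL\simeq a_1\cL_{\rm I}+a_2\cL_{\rm II}
\end{equation}
for some constants $a_1,a_2$. Terms of both types are known \cite{APR,BJH2,GRG}. Equation \eqref{two} shows that the corrected relations \eqref{sec0} allow no others.

\subsection{Cosmological implications}

Elementary terms obey \eqref{Bcond}, so the last term of \eqref{sec0} vanishes for them. By Theorem \ref{thm:main}, every theory that passes the corrected relations has a Lagrangian, differing from the given one by a total derivative, that also passes the original relations of \cite{EGMS1,EGMS2}. The correction is still needed to test a given Lagrangian, since the original relations accept some inadmissible ones \cite{JV}.

This matters for model building. It was proposed in \cite{JV} that the interaction $\cL_4^2$ of \cite{APR,RN}, which fails the original relations but passes \eqref{sec0}, be restored to cosmological models. In flat spacetime this interaction is covered by \eqref{two}. Adding it to a model that contains $\cL_{\rm I}$, $\cL_{\rm II}$ and a general $\cL_2$ only shifts the couplings, so any new effect must come from its coupling to curvature. Similarly, by Theorem \ref{thm:lorentz}, parity violation in flat spacetime can be placed entirely in $\cL_2$ at every order.

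\section{Discussion and Conclusion}\label{sec:conclusion}

We have determined the theories that pass the criteria of \cite{JV}. They are the Lagrangians \eqref{general} for which $\det W$ and $\det\cC_0$ are non-zero. The case $\cC_1^i\ne0$ never occurs, so the completion requirement involves neither a differential equation nor boundary conditions. In the Lorentz invariant case the interactions beyond $\cL_2$ are given at every order by \eqref{lorentz}.

Theorem \ref{thm:main} is a statement on convex domains. The smooth functions $G^Y$ that it provides need not be manifestly covariant, and we have proved the covariant form \eqref{lorentz} only order by order. Our terms span the space of solutions but are not independent, as the elimination of $T_1$ and $T_2$ shows. As in \cite{JV}, the metric is external, and we count degrees of freedom without addressing stability or hyperbolicity.

Two extensions remain open. One is to find the curvature couplings needed when gravity is dynamical. The other is to allow Hessians that are degenerate without having the special form \eqref{hess0}, as in the Proca-Nuevo theory \cite{dRP}. The conditions are then non-linear in the Lagrangian, and the method used here does not apply directly.

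\appendix

\section{Facts from $GL(d)$ invariance}\label{app:gl}

The generators $E_{ab}$ of $GL(d)$, with $a,b=0,\dots,d-1$, are the derivations that replace one lower index $b$ by $a$:
\[
E_{ab}=A^\alpha_a\frac{\pa}{\pa A^\alpha_b}
+X^\alpha_{a\nu}\frac{\pa}{\pa X^\alpha_{b\nu}}
+X^\alpha_{\mu a}\frac{\pa}{\pa X^\alpha_{\mu b}}
+k_a\frac{\pa}{\pa k_b}+\cdots .
\]
The dots stand for any other covector arguments. With these included, $E_{ab}$ commutes with $y_\alpha(v)$ and $P_\alpha(u,v)$. The eigenvalue $\lambda_a$ of $E_{aa}$ on a monomial counts the occurrences of the index value $a$. For the representation theory below see \cite{FH}.

\medskip\noindent
(R1) An invariant space of polynomials is generated by its highest weight vectors. These are the joint eigenvectors of the $E_{aa}$ that are annihilated by all $E_{ab}$ with $a<b$. Such a vector has $\lambda_0\ge\lambda_1\ge\cdots$ and is annihilated by $E_{10}^{\lambda_0-\lambda_1+1}$.

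\medskip\noindent
(R2) A polynomial in covariant tensors lies in the sum of the irreducible components with $\lambda_0\le2$ if and only if it is the Berezin integral of a polynomial in $\theta$, $\psi$ and the full contractions of those tensors with $\theta$ and $\psi$.

Indeed, such integrals form an invariant space in which no index value occurs more than twice in a monomial. Conversely, a polynomial of type $\lambda$ has a coefficient tensor of type $\lambda$. That tensor is a sum of tensors antisymmetric in the columns of Young tableaux of shape $\lambda$. If $\lambda_0\le2$ there are at most two columns. We contract the indices of one column with $\theta$ and those of the other with $\psi$, and supply the missing variables as explicit factors.

\medskip\noindent
(R3) Let a function be homogeneous in $k$ and annihilated by all $E_{0i}$. If it vanishes at $k=e^0$ for all values of its other arguments, it vanishes whenever $k_0\ne0$. If it is polynomial in $k$, it then vanishes for all $k$.

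This holds because the flow of the $E_{0i}$ sends $k_i$ to $k_i+t_ik_0$, and so moves any $k$ with $k_0\neq0$ to a multiple of $e^0$.

\section{From polynomial to smooth coefficients}\label{app:smooth}

We use the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Malgrange,Ehrenpreis,Palamodov}: if $\Omega$ is open and convex, then $C^\infty(\Omega)$ is an injective module over the ring of differential operators with constant coefficients. This means that a module homomorphism from a submodule into $C^\infty(\Omega)$ always extends to the whole module. The real version follows from the complex one by taking real parts.

We take $\Omega$ to be the domain of $(x,A)$ and put $R=\mathbb R[\pa/\pa A]$. The full ring of operators is free over $R$, so $C^\infty(\Omega)$ is injective over $R$ too. Elements of $R^N$ are rows of operators acting on columns of $N$ functions.

\begin{lemma}\label{lem:smooth}
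Let $I\subset R^N$ and $I'\subset R^{N'}$ be submodules generated by homogeneous elements. Let $\sQ$ be a finite-dimensional space of $N\times N'$ matrices of polynomials in $A$, closed under differentiation. Suppose that every polynomial solution $u(A)$ of $Iu=0$ is a finite sum $\sum Q_ag_a$ with $Q_a\in\sQ$ and $I'g_a=0$. Then every smooth solution on $\Omega$ is such a sum, with smooth $g_a$.
\end{lemma}

\begin{proof}
For $r\in R^N$ and $Q\in\sQ$, the map $g\mapsto r(Qg)$ is a differential operator with polynomial coefficients. Freeze these coefficients at $A=0$, and let $\varphi_Q(r)$ be the class of the result in $R^{N'}/I'$. Freezing them at $\bar A$ gives $\varphi_{Q(\cdot+\bar A)}(r)$ instead. For each first derivative $\pa\in R$, the Leibniz rule gives
\begin{equation}\label{leib}
\varphi_Q(\pa r)=\pa\varphi_Q(r)+\varphi_{\pa Q}(r).
\end{equation}

Let $\sQ_s$ be the subspace of matrices of degree at most $s$, with $\sQ_{-1}=0$. Put
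\[
I_s=\{r\in R^N:\ \varphi_Q(r)=0\text{ for all }Q\in\sQ_{s-1}\}.
\]
By \eqref{leib}, $I_s$ is a submodule, and $\varphi_Q$ is $R$-linear on $I_s$ when $Q\in\sQ_s$. For such $Q$ we have $Q(\cdot+\bar A)-Q\in\sQ_{s-1}$. Hence, at every point,
\begin{equation}\label{frozen}
r(Qg)=\varphi_Q(r)\,g\qquad\text{if }r\in I_s,\ Q\in\sQ_s,\ I'g=0 .
\end{equation}

For large $s$, the elements of $I_s$ therefore annihilate every $Qg$, and so every polynomial solution of $Iu=0$. The pairing $(r,u)\mapsto(ru)(0)$ is perfect in each degree, and the homogeneous solutions form the annihilator of the part of $I$ of the same degree. It follows that $I_s\subset I$ for large $s$. A smooth solution $u$ thus obeys $I_{s+1}u=0$ for some $s$.

Suppose that $I_{s+1}u=0$, and let $Q_1,\dots,Q_b$ be a basis of $\sQ_s$. The maps $\varphi_{Q_a}$ embed $I_s/I_{s+1}$ in $(R^{N'}/I')^b$. By injectivity, the homomorphism $r\mapsto ru$ on $I_s/I_{s+1}$ extends to this larger module. The extension is a list of smooth solutions $g_a$ of $I'g_a=0$ such that $ru=\sum_a\varphi_{Q_a}(r)g_a$ for all $r\in I_s$. By \eqref{frozen}, $I_s$ annihilates $u-\sum_aQ_ag_a$. We repeat this step until we reach $I_0=R^N$, where the remainder is zero.
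\end{proof}

To apply the lemma, let $u$ list the coefficients of $\tau$ as a polynomial of degree at most $d$ in $X$. The module $I$ is generated by the first-order equations \eqref{Qred} and by the algebraic equations stating that $\tau$ lies in $\sT$ and has degree $m$ in $S$. Let $g=(G_{\alpha_1\cdots\alpha_m},h^\nu_\alpha)$. The module $I'$ is generated by \eqref{compat} and by $\pa h^\nu_\alpha/\pa A^\beta_\mu=\pa h^\mu_\beta/\pa A^\alpha_\nu$. On a convex domain the latter equation means that $h^\nu_\alpha=\pa f/\pa A^\alpha_\nu$ for some $f$.

Let $\sQ$ be spanned by the maps that send $g$ to \eqref{elem}, one for each $Y$, and to $\frac12h^\nu_\alpha S^\alpha_{\mu\nu}\kappa^\mu$, for $\kappa\in\sK$. This space is closed under differentiation, because $\pa/\pa A_\mu$ only replaces a factor $A_\theta$ or $A_\psi$ by $\theta^\mu$ or $\psi^\mu$. Lemma \ref{lem:sec} is then the hypothesis of Lemma \ref{lem:smooth}, and the conclusion is the smooth version used in section \ref{sec:solution}.

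\end{document}
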